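# Duality of weights, seven inequalities and Arnold's strange duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform proof is given of Kobayashi's theorem that Arnold's strange duality comes from polar duality of reflexive polyhedra. The fourteen polyhedra of the original proof are replaced by one construction: the convex hull of the integral solutions of seven inequalities. Neither its vertices nor those of its dual have to be listed.

## Introduction.

Arnold's strange duality is the involution on the fourteen exceptional unimodal singularities which exchanges Dolgachev and Gabrielov numbers. Kobayashi [K, Theorem 4.3.9] proved that it is determined by the weight systems alone. He also realized it by polar pairs of reflexive polyhedra whose K3 surfaces have their algebraic classes spanned by toric divisors. This paper gives a simpler proof of all six assertions of his theorem (Theorem 4.2.1).

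The proof in [K] takes the singularities one at a time. The uniqueness of the dual weights rests on a finite search, and the equivalence of singularities on a case check. The last assertion rests on a list of fourteen polyhedra, for each of which one must find the polar dual and compare all pairs of dual edges. The extensions by Mase and Ueda [MU] and Mase [M1][M2] also work with explicit lists, and [M2] checks the edge condition case by case.

Here the only data are ten classical trinomials, which connect the argument to Arnold's list. They are the squares of [K], and are instances of Berglund–Hübsch transposition [BH][ET].

The main point is the following. If a polyhedron is the convex hull of *all* integral solutions of some inequalities $\langle m,s\rangle\ge-1$, then an edge with an interior lattice point is cut out by two of those inequalities. We choose seven inequalities for which such an edge always has a dual edge without interior lattice points. This observation and this choice appear to be new.

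Several other ideas are borrowed.

- The proof of reflexivity is a three-dimensional form of Skarke's argument [S]; see also [B3].
- Adding two boundary points of a reflexive polytope is a familiar device; see [N].
- Lemma 2.2.1 is contained in [K, §2.3].
- The open orbit argument in §2.3 is standard for quasihomogeneous singularities [AGV].
- Proposition 4.1.2 is essentially a case of [K, Theorem 4.3.3] and [AGM]; compare [R][BG]. Its proof ends with the usual infinitesimal Noether–Lefschetz argument.

All of these are proved below, and no result of [K] is assumed. The general facts on toric hypersurfaces that we quote are stated in §4.1.

In Chapter 1 we study convex hulls of integral solutions. In Chapter 2 we prove the uniqueness of the dual weight system. In Chapter 3 we construct the polyhedron. In Chapter 4 we pass to K3 surfaces, prove the theorem and give an example.

## Notation.

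- $M=\mathbb Z^3$, and $N$ is its dual lattice, with standard basis $e_1,e_2,e_3$.
- $\mathbb T$ is the torus with characters $\chi^m=x^{m_1}y^{m_2}z^{m_3}$, $m\in M$. We also write $x_1,x_2,x_3$ for $x,y,z$.
- $K^*=\{n\mid\langle m,n\rangle\ge-1\text{ for all }m\in K\}$ for $K\subset M_{\mathbb Q}$, and likewise for $K\subset N_{\mathbb Q}$.
- $[K]$ is the convex hull of the lattice points of $K$.
- $l^*(K)$ is the number of lattice points in the relative interior of $K$.

## 1. Polar duality.

### 1.1. Reflexive polyhedra.

A *polyhedron* means a three-dimensional convex polytope. An integral polyhedron $\Delta$ with $0$ in its interior is *reflexive* if $\Delta^*$ is integral. Then $\Delta^*$ is reflexive as well. Each edge $\Gamma$ of $\Delta$ has a dual edge $\Gamma^*$ of $\Delta^*$, whose ends are the vertices dual to the two facets through $\Gamma$.

**Definition 1.1.1.** An edge is *primitive* if it has no interior lattice point. A reflexive polyhedron satisfies the *edge condition* if, for every edge $\Gamma$, at least one of $\Gamma$ and $\Gamma^*$ is primitive.

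This condition is symmetric in $\Delta$ and $\Delta^*$.

### 1.2. Convex hulls of integral solutions.

**Proposition 1.2.1.** *Let $S\subset N$ be a finite set such that $S^*$ is bounded and $\Delta=[S^*]$ has $0$ in its interior.*

1. *$\Delta$ is reflexive.*
2. *If an edge $\Gamma$ of $\Delta$ is not primitive, then both ends of $\Gamma^*$ belong to $S$.*

*Proof.* We have $S\subset\Delta^*$. Since the pairing is integral,

$$m\in M,\quad \langle m,s\rangle>-2\ \text{ for all }s\in S\quad\Longrightarrow\quad m\in\Delta. \tag{$*$}$$

(1) Let $\Theta$ be a facet, and $\ell$ the linear form equal to $1$ on it. Suppose that $\ell(m)\notin\mathbb Z$ for some $m\in M$. Choose linearly independent vertices $p_1,p_2,p_3$ of $\Theta$. After subtracting an integral combination of them, we may assume $m=\sum r_ip_i$ with $0\le r_i\le1$. After replacing $m$ by $p_1+p_2+p_3-m$ if necessary, we may also assume $0<\ell(m)\le 3/2$.

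Let $k$ be the least positive integer with $r:=k\ell(m)>1$. Then $r<2$, because either $k=1$, or $\ell(m)<1$ and $r\le 1+\ell(m)$. As $km\in r\Theta$, $(*)$ gives $km\in\Delta$. This contradicts $\ell\le1$ on $\Delta$.

(2) Let $n$ be an end of $\Gamma^*$, and $\Theta\supset\Gamma$ its dual facet. Take an interior lattice point $m$ of $\Gamma$ and a vertex $p$ of $\Theta$ outside $\Gamma$. The point $(m+p)/2$ is interior to $\Theta$, so $n$ is the only point of $\Delta^*$ taking the value $-1$ there. If $n\notin S$, then $(*)$ gives $m+p\in\Delta$, although $\langle m+p,n\rangle=-2$. ∎

## 2. Duality for weight systems.

### 2.1. Arnold's singularities.

Weight systems are taken up to scaling and permutation of the weights. We normalize them so that the weights have no common divisor.

**Definition 2.1.1** ([K]). The systems $W_a=(a_1,a_2,a_3;h)$ and $W_b=(b_1,b_2,b_3;k)$ are *dual* if some $3\times3$ matrix $C=(c_{ij})$ of nonnegative integers satisfies

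$$\sum_jc_{ij}a_j=h\ \text{ for all }i,\qquad \sum_ib_ic_{ij}=k\ \text{ for all }j,\qquad |\det C|=h=k.$$

Such a matrix is a *primitive square* for $(W_a;W_b)$.

We record $C$ by the polynomial $f_C=\sum_i x^{c_{i1}}y^{c_{i2}}z^{c_{i3}}$, with terms in the order of the rows. The table gives Arnold's dual pairs and their weights [AGV], with one square for each pair.

| $X_0$ | $a$ | $h$ | $f_C$ | $b$ | Arnold's dual |
|---|---|---|---|---|---|
| $E_{12}$ | 6, 14, 21 | 42 | $x^7+y^3+z^2$ | 6, 14, 21 | $E_{12}$ |
| $E_{13}$ | 4, 10, 15 | 30 | $x^5y+y^3+z^2$ | 6, 8, 15 | $Z_{11}$ |
| $E_{14}$ | 3, 8, 12 | 24 | $x^4z+y^3+z^2$ | 6, 8, 9 | $Q_{10}$ |
| $Z_{12}$ | 4, 6, 11 | 22 | $x^4y+xy^3+z^2$ | 4, 6, 11 | $Z_{12}$ |
| $W_{12}$ | 4, 5, 10 | 20 | $x^5+y^2z+z^2$ | 4, 10, 5 | $W_{12}$ |
| $Z_{13}$ | 3, 5, 9 | 18 | $x^3z+xy^3+z^2$ | 4, 6, 7 | $Q_{11}$ |
| $W_{13}$ | 3, 4, 8 | 16 | $x^4y+y^2z+z^2$ | 4, 6, 5 | $S_{11}$ |
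| $Q_{12}$ | 3, 5, 6 | 15 | $x^3z+y^3+xz^2$ | 3, 5, 6 | $Q_{12}$ |
| $S_{12}$ | 3, 4, 5 | 13 | $x^3y+y^2z+xz^2$ | 3, 5, 4 | $S_{12}$ |
| $U_{12}$ | 3, 4, 4 | 12 | $x^4+y^2z+yz^2$ | 3, 4, 4 | $U_{12}$ |

For $Z_{11},Q_{10},Q_{11},S_{11}$, exchange $a$ with $b$ and transpose $C$. From now on we fix $X_0$ and the corresponding $a,b,h,C$. We use only the following properties, which are read off the table and are preserved by transposition.

**(A)** $C$ is a primitive square for $(W_a;W_b)$, all weights are at least $3$, and $h=1+\sum a_i=1+\sum b_i$.

**(B)** The diagonal entries of $C$ are at least $2$. The other entries are $0$ or $1$, with at most one $1$ in each row and in each column.

### 2.2. Uniqueness of the dual.

Let a point $m\in M$ stand for the monomial $xyz\,\chi^m$. The monomials of degree $h$ then form the set

$$P=\{m\in M\mid m_j\ge-1\text{ for all }j,\ \textstyle\sum a_jm_j=1\}.$$

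**Lemma 2.2.1.** *Let $C'$ be a primitive square for $(W_a;W_{b'})$. The vectors $v'_i=(c'_{i1}-1,c'_{i2}-1,c'_{i3}-1)$ lie in $P$, form a basis of $M$, and satisfy $\sum b_i'v'_i=(1,1,1)$.*

*Proof.* The first claim follows from $\sum a_j=h-1$. Put $\mathbf 1=(1,1,1)$. The matrix with rows $v_i'$ equals $C'(I-h^{-1}\,{}^ta\,\mathbf 1)$, so its determinant is $\pm h\,(1-\frac{h-1}{h})=\pm1$. Computing $b'C'\,{}^ta$ in two ways gives $\sum b'_i=h-1$. Hence $\sum b_i'v_i'=h\mathbf 1-(h-1)\mathbf 1$. ∎

Write $v_1,v_2,v_3$ for the basis obtained from $C$.

**Proposition 2.2.2.** *$W_b$ is the only weight system dual to $W_a$, and the square $C$ is unique up to the order of its rows.*

*Proof.* We first show that all points of $P$ but one are collinear. Write $i\to j$ when $c_{ij}=1$. A point of $P$ has the form $\sum\lambda_iv_i$, where

$$\lambda_i\in\mathbb Z,\qquad \sum_i\lambda_i=1,\qquad \sum_i\lambda_ic_{ij}\ge0\quad(j=1,2,3).$$

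Suppose it is none of the $v_i$, so that some $\lambda_j<0$. By (B), the $j$-th inequality requires an arrow $i\to j$ with $\lambda_i\ge-2\lambda_j$. For the third index $k$ this gives $\lambda_k\le1+\lambda_j\le0$. If $\lambda_k<0$, the same reasoning gives a second arrow $i\to k$, contrary to (B). So $\lambda_k=0$, and the $k$-th inequality now excludes $j\to k$.

Thus no arrow enters $k$, and the other two indices are joined by an arrow. At most one index has this property, since two such indices would both send an arrow to the third. Hence, for a suitable $k$, the set $P\setminus\{v_k\}$ lies on the line $\lambda_k=0$.

A basis of $M$ contained in $P$ therefore consists of $v_k$ and two consecutive lattice points of that line. Different such bases span cones with disjoint interiors, so only one has $(1,1,1)$ in the interior of its cone. By Lemma 2.2.1 this determines both the square and the dual weights. ∎

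### 2.3. Polynomials of degree $h$.

Let $R=\mathbb C[x,y,z]$, graded by $a$, and let $G$ be its group of graded automorphisms.

**Proposition 2.3.1.** *The polynomials in $R_h$ with an isolated critical point form a single Zariski open $G$-orbit, and this orbit contains $f_C$.*

*Proof.* Let $g$ be such a polynomial. Its partial derivatives form a regular sequence, so its Jacobian ring has Hilbert series $\prod(1-T^{h-a_i})/(1-T^{a_i})$. This is a palindromic polynomial of degree $3h-2\sum a_i=h+2$. The coefficient of $T^h$ thus equals that of $T^2$, which is zero because all $a_i\ge3$. Consequently $R_h=\sum R_{a_i}\,\partial g/\partial x_i$. The right side is the tangent space of $Gg$, so this orbit is open. Any two open orbits meet, and hence coincide.

Let $f_1,f_2,f_3$ be the terms of $f_C$. At a critical point, $x_j\,\partial f_C/\partial x_j=\sum_ic_{ij}f_i$ vanishes for all $j$, so every $f_i$ vanishes. If $x_i\neq0$ there, then $f_i=x_i^{c_{ii}}x_j$ for some $j$ with $x_j=0$. But then (B) gives $\partial f_C/\partial x_j=x_i^{c_{ii}}\ne0$. So the origin is the only critical point of $f_C$. ∎

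## 3. From dual weights to dual polyhedra.

### 3.1. The two simplices.

Let $u_1,u_2,u_3$ be the basis of $N$ dual to $v_1,v_2,v_3$, and put

$$v_0=(-1,-1,-1)=-\sum b_iv_i,\qquad e_0=-\sum a_je_j=-u_1-u_2-u_3.$$

Pairing with the $v_i$ shows that

$$e_j=e_0+\sum_ic_{ij}u_i\qquad(j=1,2,3).$$

The anticanonical simplices of $\mathbb P(1,a)$ and $\mathbb P(1,b)$ are

$$\overline\Delta=\{m\mid m_j\ge-1,\ \textstyle\sum a_jm_j\le1\}=\{e_0,e_1,e_2,e_3\}^*,$$

$$\overline\nabla=\{\textstyle\sum\beta_iu_i\mid\beta_i\ge-1,\ \sum b_i\beta_i\le1\}=\{v_0,v_1,v_2,v_3\}^*.$$

Here the basis $u_i$ identifies the monomial lattice of $W_b$ with $N$. Since $v_0+\sum b_iv_i=0$, the simplex with vertices $v_0,\dots,v_3$ has $0$ in its interior, and it equals $\overline\nabla^*$. It lies in $\overline\Delta$ and meets every facet of $\overline\Delta$, and its vertices generate $M$. So the identification is a *dual correspondence* in the sense of [K]. Transposing $C$ exchanges the roles of $M$ and $N$.

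### 3.2. Seven inequalities.

**Definition 3.2.1.** Put $n_i=e_0+u_i$ for $i=1,2,3$, and

$$S=\{e_0,e_1,e_2,e_3,n_1,n_2,n_3\},\qquad \Delta_C=[S^*].$$

**Proposition 3.2.2.** *The polyhedron $\Delta_C$ is reflexive, lies between $\overline\nabla^*$ and $\overline\Delta$, and satisfies the edge condition.*

*Proof.* We have $\langle v_k,n_i\rangle=\delta_{ki}-1$ for $k\ge1$, and $\langle v_0,n_i\rangle=h-1-b_i>0$. Hence $\overline\nabla^*\subset\Delta_C\subset\overline\Delta$, and $\Delta_C$ is reflexive by Proposition 1.2.1(1).

Suppose that neither $\Gamma$ nor $\Gamma^*$ is primitive. By Proposition 1.2.1(2), the ends of $\Gamma^*$ lie in $S$.

On the face $\langle\,\cdot\,,e_0\rangle=-1$ of $\Delta_C$, the inequality given by $n_i$ reads $\langle\,\cdot\,,u_i\rangle\ge0$. This face is therefore the triangle $v_1v_2v_3$, whose edges are primitive. So $e_0$ is not an end of $\Gamma^*$. The differences $e_j-e_k$ and $n_j-n_k=u_j-u_k$, for distinct $j,k\in\{1,2,3\}$, are primitive vectors. Thus $\Gamma^*$ joins some $n_i$ to some $e_j$ with $j\geq1$, and

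$$e_j-n_i=\sum_k(c_{kj}-\delta_{ki})u_k.$$

For $k\ne j$ the coefficient is $0$ or $\pm1$. As the vector is not primitive, $c_{kj}=\delta_{ki}$ for both $k\neq j$.

If $i=j$, this says that $e_j=e_0+c_{jj}u_j$. Then $n_j$ lies strictly between the points $e_0$ and $e_j$ of $\Delta_C^*$, so it is not a vertex, a contradiction.

If $i\ne j$, let $k$ be the third index, so that $c_{ij}=1$ and $c_{kj}=0$. Both $e_j$ and $n_i$ take the value $-1$ at $v_k$ and $0$ at $v_i$. Hence $\Gamma$ lies on the line $\{v_k-tv_i\}$, whose lattice points have $t\in\mathbb Z$. On this line the inequalities given by $e_0$ and $e_i$ read

$$t\ge0,\qquad (c_{ii}-1)\,t\le c_{ki}.$$

By (B) they force $0\le t\le1$. So $\Gamma$ is primitive, again a contradiction. ∎

## 4. Application to K3 surfaces.

### 4.1. The monomial divisor mirror map.

Let $\Delta$ be a reflexive polyhedron, and $E(\Delta)$ the set of lattice points on its edges. Consider Laurent polynomials $F=\sum_{m\in\Delta\cap M}t_m\chi^m$ which are *$\Delta$-regular*: for each face, including $\Delta$, the terms on that face define a smooth or empty hypersurface of $\mathbb T$. Following [AGM], call $F$ *simplified* if it is supported on $E(\Delta)\cup\{0\}$. A general polynomial with this support is $\Delta$-regular, by Bertini's theorem.

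Put $Z=\{F=0\}\subset\mathbb T$ and $\Omega=dx\wedge dy\wedge dz/xyz$. Cohomology has complex coefficients unless stated otherwise. We quote three general facts.

**(F1)** [B1] A projective triangulation of $\partial\Delta^*$ using all its lattice points defines a smooth toric threefold. The closure $X$ of $Z$ in it is a K3 surface transversal to all orbits, with holomorphic two-form $\omega=\operatorname{Res}(\Omega/F)$. In the two-dimensional orbit of a lattice point $n\in\partial\Delta^*$, it is cut out by the terms of $F$ on the face $\langle\,\cdot\,,n\rangle=-1$.

**(F2)** [DK, §3 and 5.11] One has $H^1(Z)=H^1(\mathbb T)=M_{\mathbb C}$. With $\Theta$ running over the facets of $\Delta$,
$$\dim H^{1,1}(H^2_c(Z))=l^*(2\Delta)-4l^*(\Delta)-\sum_\Theta l^*(\Theta).$$

**(F3)** [B2] The classes $\operatorname{Res}(\chi^m\Omega/F^2)$, for lattice points $m$ interior to $2\Delta$, lie in the lowest weight part $W_2H^2(Z)$. Their $(1,1)$-components span the $(1,1)$-part of $W_2H^2(Z)$.

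Since $\Delta$ is reflexive, the interior lattice points of $2\Delta$ are exactly the lattice points of $\Delta$. In particular the dimension in (F2) is $|E(\Delta)|-3$.

**Definition 4.1.1** ([K]). Let $S_X$ be the Picard lattice of $X$, and $D_n$ the restriction to $X$ of the toric divisor of $n$. Define:

1. $L_D(\Delta)$, the smallest primitive sublattice of $H^2(X,\mathbb Z)$ containing all $D_n$;
2. $L_0(\Delta)$, the orthogonal complement of $L_D(\Delta)$ in $S_X$;
3. $L_G(\Delta)_{\mathbb C}=H^{1,1}(H^2_c(Z))$.

Let $\kappa_m$ be the $(1,1)$-component of $\partial\omega/\partial t_m$. A point $m\in E(\Delta)$ names both a monomial of $F$ and a divisor $D_m$ on a K3 surface belonging to $\Delta^*$. The *monomial divisor mirror map* $\mu$ of [AGM] sends the divisor to the deformation which rescales the monomial:
$$\mu(D_m)=t_m\kappa_m.$$

**Proposition 4.1.2.** *Suppose that $\Delta$ satisfies the edge condition.*

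1. *For general simplified $F$, the map $\mu:L_D(\Delta^*)_{\mathbb C}\to L_G(\Delta)_{\mathbb C}$ is well defined and is an isomorphism.*
2. *For very general $F$, and also for very general simplified $F$, one has $L_0(\Delta)=0$ and $L_D(\Delta)=S_X$.*

*Proof.* By transversality, $D_n$ is the closure of its part in the two-dimensional orbit of $n$. There are three possibilities.

- If $n$ is a vertex of $\Delta^*$, that part is dense in a smooth ample curve on the toric surface of the dual facet. So $D_n$ is irreducible.
- If $n$ is interior to an edge, the dual edge is primitive. The equation is a binomial with primitive exponent difference, so $D_n$ is irreducible.
- If $n$ is interior to a facet, the equation is a monomial, so $D_n$ is empty.

The components of $X\setminus Z$ are therefore the $D_n$ with $n\in E(\Delta^*)$. The Gysin sequence reads

$$M_{\mathbb C}\longrightarrow\mathbb C^{E(\Delta^*)}\longrightarrow H^2(X)\longrightarrow W_2H^2(Z)\longrightarrow0,$$

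where the first map is $m\mapsto\sum\langle m,n\rangle D_n$. Thus $L_D(\Delta)_{\mathbb C}=\mathbb C^{E(\Delta^*)}/M_{\mathbb C}$, and symmetrically

$$L_D(\Delta^*)_{\mathbb C}=\mathbb C^{E(\Delta)}/N_{\mathbb C}.$$

The lattice $L_D(\Delta)$ contains an ample class, so it is nondegenerate by the Hodge index theorem. The sequence and Poincaré duality then identify both $W_2H^2(Z)$ and $\operatorname{Gr}^W_2H_c^2(Z)$ with $L_D(\Delta)^\perp\subset H^2(X)$. In particular

$$L_G(\Delta)_{\mathbb C}=H^{1,1}(X)\cap L_D(\Delta)^\perp .$$

The cup product is nondegenerate on this space. By (F3), the space is spanned by the $\kappa_m$ with $m\in\Delta\cap M$.

(1) For $n\in N$, let $\partial_n$ be the derivation $\chi^m\mapsto\langle m,n\rangle\chi^m$. For any $p\in M$ the form

$$\partial_n(\chi^p/F)\,\Omega=\sum_m\langle p-m,n\rangle\,t_m\,\chi^{p+m}\,\Omega/F^2$$

is exact on $\mathbb T\setminus Z$, so its residue class vanishes. Taking $p=0$ gives $\sum\langle m,n\rangle t_m\kappa_m=0$. Hence $\mu$ is well defined.

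Next take $p$ interior to a facet of $\Delta$, and let $n$ be the dual vertex. We obtain

$$t_0\kappa_p+\sum_{m\ne0}(1+\langle m,n\rangle)\,t_m\kappa_{p+m}=0.$$

Only points $m$ off the facet contribute. For these, $p+m\in\Delta$, because $p$ pairs nonnegatively with every other vertex of $\Delta^*$. Also $\sum t_m\,\partial\omega/\partial t_m=-\omega$, whence

$$t_0\kappa_0+\sum_{m\ne0}t_m\kappa_m=0.$$

We now have one linear equation for each unknown $\kappa_p$ with $p\notin E(\Delta)$. The matrix of the system is $t_0I+A$, where $A$ does not involve $t_0$, so it is invertible for general simplified $F$. Thus the $\kappa_m$ with $m\in E(\Delta)$ already span, and $\mu$ is onto. Both spaces have dimension $|E(\Delta)|-3$, so $\mu$ is an isomorphism.

(2) In either family, the $\kappa_m$ of the varying coefficients span $L_G(\Delta)_{\mathbb C}$ at a general point. Trivialize $H^2(X,\mathbb Z)$ over a small ball of parameters. Suppose that an integral class $\xi\perp L_D(\Delta)$ satisfies $\xi\cdot\omega=0$ throughout the ball. Then $\xi\in L_G(\Delta)_{\mathbb C}$, and differentiation gives $\xi\cdot\kappa_m=0$ for all these $m$. Hence $\xi=0$.

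Each of the countably many nonzero integral classes orthogonal to $L_D(\Delta)$ is therefore algebraic only on a proper analytic subset. Outside these subsets, $L_0(\Delta)=0$. The primitive sublattice $L_D(\Delta)$ then has the same rank as $S_X$, and so equals it. ∎

### 4.2. Arnold's strange duality.

**Theorem 4.2.1** (Kobayashi). *Let $X_0$ be any of the fourteen weighted homogeneous exceptional unimodal singularities, with weight system $W_a$.*

1. *Exactly one weight system $W_b$ is dual to $W_a$.*
2. *It is the weight system of Arnold's dual of $X_0$.*
3. *The full Newton polyhedron $[\overline\Delta]$ is reflexive, and contains $\overline\nabla^*$ under the dual correspondence of §3.1.*
4. *If $\Delta$ is reflexive and $\overline\nabla^*\subset\Delta\subset\overline\Delta$, then the plane $\sum a_jm_j=1$ meets $\Delta$ in a facet. A general polynomial in the monomials of this facet defines a singularity equivalent to $X_0$.*
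5. *For every such $\Delta$, the dual $\Delta^*$ is reflexive and $\overline\Delta^*\subset\Delta^*\subset\overline\nabla$.*
6. *There is such a $\Delta$ for which $L_0(\Delta)=0$ and $L_D(\Delta)=S_X$ for very general $X$. The same holds for $\Delta^*$, and $\mu$ interchanges $L_D$ and $L_G$:*
$$L_D(\Delta)_{\mathbb C}\cong L_G(\Delta^*)_{\mathbb C},\qquad L_D(\Delta^*)_{\mathbb C}\cong L_G(\Delta)_{\mathbb C}.$$

*Proof.* Assertions (1) and (2) follow from the table and Proposition 2.2.2.

The integral simplex $\overline\nabla^*$ lies in $\overline\Delta$, hence in $[\overline\Delta]$. So (3) is Proposition 1.2.1(1) for $S=\{e_0,e_1,e_2,e_3\}$.

In (4), the plane supports $\Delta$ and contains $v_1,v_2,v_3$, so it cuts out a facet. The span of the monomials of this facet contains $f_C$. Its general member therefore lies in the open orbit of Proposition 2.3.1, as does the equation of $X_0$.

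Assertion (5) holds because polar duality reverses inclusions.

For (6), take $\Delta=\Delta_C$. By Proposition 3.2.2, Proposition 4.1.2 applies to both $\Delta_C$ and $\Delta_C^*$. ∎

**Remark 4.2.2.** The genericity in (4) and (6) is implicit in [K]. It is needed because special coefficients can give a nonisolated singularity or a larger Picard number. As in [K, Definition 4.3.7], $\mu$ is a map of complex vector spaces. Kobayashi also notes, outside the statement of his theorem, that his examples for self-dual singularities satisfy $\Delta\cong\Delta^*$. We do not claim this for $\Delta_C$.

The integral lattices can now be identified without computation. Let $T_{\rm Dol}$ and $T_{\rm Gab}$ be the lattices of the three-armed trees of $(-2)$-vectors given by the Dolgachev and Gabrielov numbers of $X_0$. Let $U$ be the hyperbolic plane.

For the next corollary only, we use Pinkham's theorem ([P]; see [U, §2.3]). Suppose that $g$ is a weighted homogeneous equation of $X_0$ plus terms of lower degree, and that $\{g=0\}\subset\mathbb C^3$ is smooth. Then this surface has a K3 compactification whose curves at infinity span a primitive sublattice $T_{\rm Dol}$, with orthogonal complement $T_{\rm Gab}\oplus U$.

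**Corollary 4.2.3.** *Let $X$ and $X^*$ be very general K3 surfaces belonging to $\Delta_C$ and $\Delta_C^*$. Then*
$$S_X\cong T_{\rm Dol},\qquad S_{X^*}\cong T_{\rm Gab},\qquad S_X^\perp\cong S_{X^*}\oplus U.$$
*Both Picard lattices are generated over $\mathbb Z$ by the toric divisors.*

*Proof.* The polynomial $g=xyzF$ has a general constant term, so its zero set is smooth. By (4), Pinkham's theorem applies to it, and the compactification is $X$ by uniqueness of the minimal model. The same holds on the dual side. We obtain primitive embeddings $T_{\rm Dol}\subset S_X$ and $T_{\rm Gab}\subset S_{X^*}$.

The ranks of $T_{\rm Dol}$ and $T_{\rm Gab}$ add up to $22-2=20$. By (6), the ranks of $S_X$ and $S_{X^*}$ add up to $h^{1,1}(X)=20$. Both embeddings are therefore equalities. Finally, each curve at infinity is a component of $X\setminus Z$, and so is one of the $D_n$; likewise for $X^*$. ∎

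For Kobayashi's polyhedra, generation over $\mathbb Z$ is noted in [KMU, §4] as the result of a case check.

### 4.3. An example.

**Example 4.3.1.** For $E_{14}$ we have $f_C=x^4z+y^3+z^2$. The full Newton polyhedron has vertices $1,x^8,y^3,z^2$. It fails the edge condition: the edge from $x^8$ to $z^2$ has length $2$, and its dual edge, from $e_0$ to $e_2$, has length $3$.

Here $u_1=(1,2,3)$, $u_2=(1,3,4)$ and $u_3=(1,3,5)$. For a monomial $x^py^qz^r$, the three additional inequalities are

$$2p+6q+9r\le18,\qquad 2p+5q+8r\le16,\qquad 2p+5q+7r\le15.$$

They remove only $x^8$. The polyhedron $\Delta_C$ has vertices $1,x^7,x^5y,x^4z,y^3,z^2$, and $15$ lattice points on its edges. Thus $X^*$ has Picard number $12$ and $X$ has Picard number $8$. These are the ranks of the trees with Gabrielov numbers $(2,3,9)$ and Dolgachev numbers $(3,3,4)$.
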